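\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\hdg}{\boldsymbol{\rho}^{\square}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\cl}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{The van Kampen theorem for the homotopy double groupoid of a
Hausdorff space:\\ a proof by local moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brown, Kamps and Porter showed that the homotopy double groupoid of a
Hausdorff space can be recovered from any open cover as a coequaliser. We
give a short proof of their theorem directly from the definition of this
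functor.

A cubically thin homotopy is replaced by finitely many moves. Each move alters
a square on one small rectangle, by a cubically thin homotopy in one set of
the cover. Thin structures, the homotopy addition lemma and commutative cubes
are then not needed. The proof also gives the universal property among all
double categories, with or without connections.\footnote{KEY WORDS: double
groupoid, thin square, tree, partition of unity, van Kampen theorem\\
MATH SUBJECT CLASSIFICATION: 18N10, 20L05, 55Q05}
\end{abstract}

\section*{Introduction}

The theorem of van Kampen \cite{vK}, in the groupoid form due to Brown
\cite{Brown}, says that compatible morphisms on the fundamental groupoids of
the sets of an open cover extend uniquely to the fundamental groupoid of the
whole space. The direct proof, which goes back to Crowell \cite{Crowell},
defines the extension by cutting a path into small pieces. The work lies in
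showing that a homotopy of the path leaves the answer unchanged.

Brown and Higgins \cite{BH} carried this method into dimension 2 for pairs of
spaces. For a single Hausdorff space $X$, Hardie, Kamps and Kieboom \cite{HKK}
constructed a homotopy 2-groupoid, and Brown, Hardie, Kamps and Porter
\cite{BHKP} described its cubical counterpart, a double groupoid with
connections $\hdg(X)$. Our subject is the following result of Brown, Kamps and
Porter \cite[Theorem 4.1]{BKP}. Its last sentence is a by-product of the proof
given here.

\medskip
\noindent\textbf{Theorem \ref{main} [van Kampen theorem for $\hdg$]}
{\itshape Let $\cU$ be a family of subsets of a Hausdorff space $X$ whose
interiors cover $X$. Then
\begin{equation}\label{coeq}
\bigsqcup_{(U,V)\in\,\cU^2}\hdg(U\cap V)\;
\overset{a}{\underset{b}{\rightrightarrows}}\;
\bigsqcup_{U\in\,\cU}\hdg(U)\stackrel{c}{\longrightarrow}\hdg(X)
\end{equation}
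is a coequaliser of double groupoids with connections. It is also a
coequaliser of double categories, with or without connections.}
\medskip

Here $a$, $b$ and $c$ come from the inclusions $U\cap V\to U$, $U\cap V\to V$
and $U\to X$ respectively.

We explain how our argument differs from that of \cite{BKP}, the only earlier
proof known to us. Both define the required morphism on a square by
subdivision, and both must then deal with a homotopy $W:I^3\to X$ whose four
side faces are \emph{thin}, that is, factor suitably through trees.

In \cite{BKP} the homotopy is cut into small cubes. A small cube need not fix
vertices or have thin sides, so it gives a relation among all six of its
faces, expressed by saying that it is \emph{commutative}. Four results are
used to obtain these relations and put them together:
\begin{enumerate}[(i)]
\item the equivalence between connections and thin structures \cite{BM};
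\item the agreement of geometric and algebraic thinness in $\hdg(X)$
\cite{BHKP};
\item the homotopy addition lemma for $\hdg(X)$
\cite[Proposition 5.5]{BHKP};
\item the closure of commutative cubes under their three compositions, proved
by 2-dimensional rewriting in \cite[Section 5]{BKP}, and in all dimensions by
Higgins \cite{Higgins}.
\end{enumerate}

We use none of these. We sweep through $I^3$ by graphs of functions
$I^2\to I$, raising the graph near one vertex of a grid at a time. Each step
changes the square only on the rectangle formed by the cells around that
vertex. On this rectangle, taken as a whole, the step \emph{does} fix the
corners, and it has thin sides once the maps into the trees have been made
piecewise linear. It is therefore one of the defining relations of
$\hdg(U)$ for some $U\in\cU$, and no algebra in dimension 3 is called for.

Several ingredients are borrowed. The closest precedent is Treumann's van
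Kampen theorem for the fundamental 2-groupoid \cite[Section 5]{Treumann},
where a homotopy of homotopies is factored into `elementary' ones, each
supported on a rectangle. In that setting the boundary paths stay fixed and
thinness does not arise. Graphs of partial sums of a partition of unity are a
standard device for proving the homotopy invariance of bundles
\cite[Section 1.2]{Hatcher}. Maps into trees are already made piecewise linear
in \cite{BKP}, along the edges of a grid and by deformations controlled by the
cover; we do this once, before looking at the cover. What we add is the
observation that the sweep respects thin sides, so that one argument treats
both the interior and the moving boundary of a square.

Sections 1 and 2 give the definitions and state the result on local moves.
The van Kampen theorem is deduced in Section 3, and the moves are constructed
in Section 4. Two questions are raised in Section 5. Apart from the existence
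of $\hdg$, which the statement presupposes, we assume only the Lebesgue
covering lemma, the homotopy extension property of $(I^n,\partial I^n)$, and
elementary facts about trees and piecewise linear maps.

\section{Double categories and connections: notation}

All double categories are edge symmetric, as in \cite{BM,BKP}. Thus $\sD$ has
sets $D_0,D_1,D_2$ of points, edges and squares. The edges form a category
over $D_0$, with composition $+$ and identities $\varepsilon$. For $i=1,2$ the
squares form a category over $D_1$, with faces $\partial_i^\pm$, composition
$+_i$ and identities $\varepsilon_i$. These structures are compatible in the
usual way. In particular the interchange law holds, and
\begin{equation}\label{ident}
\varepsilon_1(d+e)=\varepsilon_1d+_2\varepsilon_1e,\qquad
\varepsilon_2(d+e)=\varepsilon_2d+_1\varepsilon_2e .
\end{equation}

A rectangular array of squares in which adjacent faces match has a composite
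$[\alpha_{ij}]$, formed with $+_1$ down the columns and $+_2$ along the rows.
By associativity and interchange, we may group consecutive rows, group
consecutive columns, and compose the resulting blocks first. Using at most
three groups in each direction gives:

\medskip
(B) \emph{If two composable arrays agree outside a rectangular block, and
that block has the same composite in both, then the arrays have the same
composite.}
\medskip

\emph{Connections} are maps $\Gamma^\pm:D_1\to D_2$ subject to the axioms of
\cite[Section 4]{BM}. Of these we need only the transport laws
\begin{equation}\label{transport}
\Gamma^+(d+e)=\begin{bmatrix}\Gamma^+d&\varepsilon_2d\\
\varepsilon_1d&\Gamma^+e\end{bmatrix},\qquad
\Gamma^-(d+e)=\begin{bmatrix}\Gamma^-d&\varepsilon_1e\\
\varepsilon_2e&\Gamma^-e\end{bmatrix}.
\end{equation}
In a \emph{double groupoid} all three categories are groupoids. Morphisms
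preserve faces, compositions and identities, and connections when these are
part of the structure. They preserve inverses automatically.

\section{The homotopy double groupoid and local moves}

\subsection{Paths, squares and thin homotopies}

Let $I=[0,1]$. \emph{Paths} and \emph{squares} in $X$ are continuous maps
$I\to X$ and $I^2\to X$. The faces $\partial_i^-,\partial_i^+$ set the $i$th
coordinate equal to $0,1$. Concatenation, written $+$ for paths and $+_i$ for
squares, gives each of its two terms half of the relevant coordinate interval.
For a point $x$, the path $\varepsilon x$ is constant. For a path $\gamma$,
the squares $\varepsilon_1\gamma$, $\varepsilon_2\gamma$, $\Gamma^-\gamma$,
$\Gamma^+\gamma$ send $(x,y)$ respectively to
\[
\gamma(y),\qquad \gamma(x),\qquad \gamma(\max(x,y)),\qquad \gamma(\min(x,y)).
\]
A map defined on a product of closed intervals is regarded as defined on $I^n$
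by affine rescaling of each coordinate. So the restriction $u|B$ of a square
to a rectangle $B\subseteq I^2$ is again a square.

A \emph{tree} is the space of a finite contractible simplicial complex of
dimension at most 1. A map of compact polyhedra is \emph{piecewise linear}
(PL) if it is simplicial for some subdivisions. Composites of PL maps are PL,
as are their restrictions to subpolyhedra and maps glued from finitely many PL
pieces \cite[Chapters 1 and 2]{RS}.

\begin{definition}[\cite{BHKP}]\label{thin}
(1) A square is \emph{thin} if it is a composite
$I^2\stackrel{\Phi}{\to}J\stackrel{p}{\to}X$ of continuous maps, with $J$ a
tree and $\Phi|\partial I^2$ piecewise linear.

(2) For paths, $\gamma\sim\gamma'$ means that some thin square $h$ has
$h(0,-)=\gamma$ and $h(1,-)=\gamma'$, with $h(-,0)$ and $h(-,1)$ constant.

(3) The \emph{sides} of a homotopy $W:I\times I^2\to X$ are its restrictions
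to $I\times E$, for the four edges $E$ of $I^2$. The homotopy is
\emph{cubically thin} if it is stationary at the corners of $I^2$ and its
sides are thin. We then write $W(0,-)\equiv W(1,-)$.
\end{definition}

The functor $\hdg$ is constructed in \cite{BHKP} as follows. For Hausdorff
$X$, both $\sim$ and $\equiv$ are equivalence relations. The points of $X$,
the classes $\cl\gamma$ of paths and the classes $\cl u$ of squares form a
double groupoid with connections $\hdg(X)$, natural in $X$, and passage to
classes preserves all the operations listed above.

\begin{lemma}\label{easy}
\begin{enumerate}[\upshape(i)]
\item A stationary homotopy $(t,s)\mapsto\gamma(s)$ is thin.
\item A thin square in $X$ with image in a subspace $U$ is thin as a square
in $U$.
\item If $\cl u+_i\cl v$ is defined, then $u+_iv'$ is defined for some
$v'\equiv v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) It factors through a projection onto the tree $I$.

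(ii) The image of $\Phi$ is compact and connected, so it is a subtree of a
subdivision of $J$. Replace $J$ by this subtree, which $p$ maps into $U$.

(iii) Let $h$ realise $\partial_i^-v\sim\partial_i^+u$. Deform
$v|\partial I^2$ by $h$ on the edge in question, keeping the other three edges
stationary, and extend this to a homotopy of $v$. It is cubically thin by (i),
and we take $v'$ to be its end.
\end{proof}

\subsection{Local moves}

From now on $X$ is Hausdorff and the interiors of the members of $\cU$ cover
$X$. The \emph{$N$-grid} divides $I^2$ into closed square \emph{cells} of side
$1/N$. The \emph{star} of a vertex of the grid is the union of the cells
containing it. It is a rectangle with one or two rows and one or two columns.

\begin{definition}
Squares $u,v$ in $X$ \emph{differ by an $N$-move} if there are a star $B$ of
the $N$-grid and a set $U\in\cU$ such that
\begin{enumerate}[(i)]
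\item $u=v$ on every cell not contained in $B$;
\item $u|B$ and $v|B$ lie in $U$, and $u|B\equiv v|B$ in the space $U$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{moves}
If $u\equiv v$ in $X$, then for every sufficiently large $N$ a finite sequence
of $N$-moves leads from $u$ to $v$.
\end{theorem}

We prove this in Section \ref{movesproof}, after showing how it is used.

\section{The van Kampen theorem}

\begin{theorem}[van Kampen theorem for $\hdg$]\label{main}
Let $\cU$ be a family of subsets of a Hausdorff space $X$ whose interiors
cover $X$. Then \eqref{coeq} is a coequaliser of double groupoids with
connections. It is also a coequaliser of double categories, with or without
connections.
\end{theorem}

\begin{proof}
In each of these categories the coproduct is disjoint union, and clearly
$ca=cb$. Let $f=(f^U):\bigsqcup_U\hdg(U)\to\sD$ be a morphism with $fa=fb$. We
seek a unique morphism $F:\hdg(X)\to\sD$ with $Fc=f$.

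Call a point, path or square $u$ \emph{small} if it lies in some $U\in\cU$,
and then write $f(u)$ for the value of $f^U$ on its class in $\hdg(U)$. Since
$fa=fb$, the choice of $U$ is immaterial. By the Lebesgue covering lemma,
repeated bisection expresses any path or square as an iterated concatenation
of small ones. So there is at most one $F$.

\medskip
\emph{Definition on representatives.} Cut a square $u$ into $2^k\times2^l$
equal rectangles so that all the parts $u_{ij}$ are small. The array
$(f(u_{ij}))$ is composable because $f$ commutes with faces, and we put
\[
G(u)=[f(u_{ij})].
\]
Increasing $k$ or $l$ by one bisects each part. A part is exactly the
concatenation of its two halves, and each $f^U$ is a morphism, so the
composite is unchanged. Thus $G(u)$ does not depend on $k,l$. Define $G$ on
paths in the same way, and put $G=f$ on points.

Then $G$ commutes with faces and agrees with $f$ on everything small. It also
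preserves concatenations: use a common pair $(k,l)$ for $u$ and $v$, and then
$(k+1,l)$ for $u+_1v$ or $(k,l+1)$ for $u+_2v$; likewise for paths.

\medskip
\emph{Invariance.} Let $u\equiv v$. Apply Theorem \ref{moves} with $N$ a power
of 2 so large that $u$ is small on every cell. An $N$-move preserves this
property, so the $N$-grid computes $G$ for every square in the sequence.
Suppose that consecutive squares $w,w'$ differ by a move on $B$ in $U$. Their
arrays agree outside the block belonging to $B$. This block has one or two
rows and one or two columns, so its composites in the two arrays are
\[
G(w|B)=f^U\cl{w|B}\qquad\text{and}\qquad G(w'|B)=f^U\cl{w'|B}.
\]
These are equal by the definition of a move, and (B) gives $G(w)=G(w')$. Hence
$G(u)=G(v)$.

If $h$ realises $\gamma\sim\gamma'$, then $(t,x,y)\mapsto h(t,y)$ realises
$\varepsilon_1\gamma\equiv\varepsilon_1\gamma'$, two of its sides being $h$
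and the other two constant. So
$G(\varepsilon_1\gamma)=G(\varepsilon_1\gamma')$, and applying $\partial_1^-$
gives $G(\gamma)=G(\gamma')$. We may therefore define $F\cl u=G(u)$ in each
dimension, and $Fc=f$.

\medskip
\emph{$F$ is a morphism.} It preserves faces, the composition of edges, and,
by Lemma \ref{easy}(iii), both compositions of squares. It preserves
$\varepsilon$ because constant paths are small. Finally, consider the edges
$e$ of $\hdg(X)$ such that $F\theta e=\theta Fe$ for all
$\theta\in\{\varepsilon_1,\varepsilon_2,\Gamma^-,\Gamma^+\}$, omitting
$\Gamma^\pm$ if we are working without connections. They include the classes
of small paths, and they are closed under $+$ by \eqref{ident} and
\eqref{transport}. So they are all the edges.
\end{proof}

\section{Proof of Theorem \ref{moves}}\label{movesproof}

We first need a fact about trees. It is a special case of relative simplicial
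approximation \cite{Zeeman}, but has a quick direct proof.

\begin{lemma}\label{pl}
If $J$ is a tree and $\Phi:I^2\to J$ is PL on $\partial I^2$, then $\Phi$ is
homotopic rel $\partial I^2$ to a PL map.
\end{lemma}

\begin{proof}
Since $J$ is contractible, any PL extension of $\Phi|\partial I^2$ will do.
Subdivide so that $\Phi|\partial I^2$ is simplicial. Coning from an interior
point gives a PL identification of $I^2$ with a convex polygon whose corners
are the vertices of this subdivision of $\partial I^2$.

Choose a root vertex of $J$, and a corner $z$ for which $\Phi(z)$ is as many
edges from the root as possible. Each neighbour of $z$ maps either to
$\Phi(z)$ or to the next vertex towards the root. So these three corners map
into one simplex, and we extend affinely over the triangle they span. If the
polygon was not itself this triangle, what remains is a convex polygon with
one corner fewer and a simplicial map on its boundary. Induction completes the
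extension.
\end{proof}

Now let $W:I\times I^2\to X$ be a cubically thin homotopy from $u$ to $v$.
Lemma \ref{pl} deforms each side $p\Phi$, rel its boundary, to a square
$p\Psi$ with $\Psi$ piecewise linear. Keeping the ends $u,v$ stationary, we
obtain a homotopy of $W|\partial I^3$, which extends to one of $W$. No edge of
the cube has moved. We may therefore assume that
\begin{equation}\label{sides}
\text{each side of $W$ has the form $p\Psi$, with $\Psi$ a PL map from $I^2$
to a tree.}
\end{equation}

Take any $N$ so large that $W$ maps every box in $I^3$ with edges of length at
most $2/N$ into a member of $\cU$. For $0\leq i,j\leq N$ put
\[
\lambda_i(x)=\max(0,\,1-|Nx-i|),\qquad
\mu_{ij}(x,y)=\frac1N\,\lambda_i(x)\lambda_j(y).
\]
The $\lambda_i$ sum to $1$ on $I$, so the $\mu_{ij}$ sum to $1/N$ on $I^2$.
Start from the function $\varphi=0$ and add the $\mu_{ij}$ one at a time,
going through the whole list $N$ times. We finish at $\varphi=1$, so the
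squares
\[
u_\varphi(z)=W(\varphi(z),z),\qquad z\in I^2,
\]
form a finite sequence from $u$ to $v$. We show that each step is an $N$-move.

Consider the step from $\varphi$ to $\varphi+\mu$, where $\mu=\mu_{ij}$,
during the $r$th pass through the list. Let $B$ be the star of $(i/N,j/N)$. On
cells not contained in $B$ we have $\mu=0$, and so
$u_\varphi=u_{\varphi+\mu}$. On $B$ the two squares are joined by the homotopy
\[
H(t,z)=W\bigl(\varphi(z)+t\mu(z),\,z\bigr),\qquad (t,z)\in I\times B.
\]
Since $(r-1)/N\leq\varphi\leq\varphi+\mu\leq r/N$, the image of $H$ lies in
some $U\in\cU$. By Lemma \ref{easy}(ii) it suffices to check that $H$ is
cubically thin in $X$.

\begin{enumerate}[(i)]
\item \emph{An edge of $B$ not contained in $\partial I^2$.} Here $\mu=0$, so
this side of $H$ is stationary, and is thin by Lemma \ref{easy}(i).

\item \emph{An edge of $B$ contained in $\partial I^2$.} The four cases are
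alike, so let the edge be $\{0\}\times[y_0,y_1]$, and write
$W(t,0,y)=p\Psi(t,y)$ as in \eqref{sides}. This side of $H$ is $p\Psi g$,
where
\[
g(t,y)=\bigl(\varphi(0,y)+t\mu(0,y),\;y\bigr).
\]
The map $g$ is affine in $t$ for fixed $y$, and PL in $y$ for fixed $t$. Hence
$\Psi g$ is PL on the boundary of $I\times[y_0,y_1]$, and the side is thin.

\item \emph{A corner of $B$.} Either it lies on an edge of type (i), or it is
a corner of $I^2$, where $W$ is stationary. In both cases $H$ is stationary
there.
\end{enumerate}

This proves Theorem \ref{moves}, and with it Theorem \ref{main}.
\hfill$\blacksquare$

\section{Further directions}

The method suggests two questions, which we leave open.
\begin{enumerate}[A)]
\item The sweep makes sense for cubes of any dimension, and trees entered only
in checking that the sides of a move are thin. Is there a notion of thinness
in higher dimensions which survives this check and also yields strict homotopy
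groupoids of a space?

\item Can local moves shorten the proof of the theorem for pairs in \cite{BH}?
There the edges and vertices of a square must lie in given subspaces.
Subdivision destroys this condition, so the sweep would have to be combined
with the deformations that the connectivity hypotheses provide.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Brown} R. Brown, Groupoids and van Kampen's theorem,
\emph{Proc. London Math. Soc.} (3) 17 (1967), 385--401.

\bibitem{BHKP} R. Brown, K.A. Hardie, K.H. Kamps and T. Porter, A homotopy
double groupoid of a Hausdorff space, \emph{Theory Appl. Categ.} 10 (2002),
71--93.

\bibitem{BH} R. Brown and P.J. Higgins, On the connection between the second
relative homotopy groups of some related spaces, \emph{Proc. London Math.
Soc.} (3) 36 (1978), 193--212.

\bibitem{BKP} R. Brown, K.H. Kamps and T. Porter, A homotopy double groupoid
of a Hausdorff space II: a van Kampen theorem, \emph{Theory Appl. Categ.} 14
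(2005), 200--220. Numbering as in arXiv:math/0410398.

\bibitem{BM} R. Brown and G.H. Mosa, Double categories, 2-categories, thin
structures and connections, \emph{Theory Appl. Categ.} 5 (1999), 163--175.

\bibitem{Crowell} R.H. Crowell, On the van Kampen theorem, \emph{Pacific J.
Math.} 9 (1959), 43--50.

\bibitem{HKK} K.A. Hardie, K.H. Kamps and R.W. Kieboom, A homotopy 2-groupoid
of a Hausdorff space, \emph{Appl. Categ. Structures} 8 (2000), 209--234.

\bibitem{Hatcher} A. Hatcher, \emph{Vector bundles and K-theory}, online
notes, Cornell University.

\bibitem{Higgins} P.J. Higgins, Thin elements and commutative shells in
cubical $\omega$-categories, \emph{Theory Appl. Categ.} 14 (2005), 60--74.

\bibitem{vK} E.R. van Kampen, On the connection between the fundamental groups
of some related spaces, \emph{Amer. J. Math.} 55 (1933), 261--267.

\bibitem{RS} C.P. Rourke and B.J. Sanderson, \emph{Introduction to
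piecewise-linear topology}, Springer, 1972.

\bibitem{Treumann} D. Treumann, Exit paths and constructible stacks,
\emph{Compos. Math.} 145 (2009), 1504--1532. Numbering as in arXiv:0708.0659.

\bibitem{Zeeman} E.C. Zeeman, Relative simplicial approximation, \emph{Proc.
Cambridge Philos. Soc.} 60 (1964), 39--43.

\end{thebibliography}

\end{document}
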